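\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\xx}{\bm{x}}
\newcommand{\bb}{\bm{b}}
\newcommand{\uu}{\bm{u}}
\newcommand{\ol}{\overline}
\newcommand{\pl}{+_{\LL}}
\newcommand{\PP}{\mathscr{P}^{\LL}}
\DeclareMathOperator{\Res}{Res}

\title[Generating functions for factorial Hall--Littlewood functions]
{A short proof of the generating function for the universal factorial
Hall--Littlewood $P$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the generating function of
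Nakagawa--Naruse for the universal factorial Hall--Littlewood
$P$-functions. Gysin maps and flag bundles are replaced by one partial
fraction expansion, in which the origin is treated as an additional pole.
The proof shows that the constant $t^{n-i+1}$ in their final formula must be
replaced by an explicit power series having this constant term. As printed,
the formula is true for the additive formal group law but false for the
universal one. We prove the corrected formula in full generality. Their
unreduced formula and their formula for the $Q$-functions follow.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Fix variables $\xx_n=(x_1,\ldots,x_n)$ and a parameter $t$. The
Hall--Littlewood polynomial $Q_\lambda(\xx_n;t)$ has two classical
descriptions. It is a sum of rational functions over the symmetric group,
and it is a coefficient of an explicit product (Macdonald
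\cite[III, (2.15)]{Macdonald}). The second description leads to the
determinantal formula at $t=0$ and to the Pfaffian formula at $t=-1$. With
equivariant Schubert calculus and complex cobordism in view,
Nakagawa--Naruse \cite{NN} deformed the first description, using parameters
$\bb=(b_1,b_2,\ldots)$ and the universal formal group law $u\pl v$. To
recall their functions, we put (the notation is explained in
\S\ref{subsec:FGL})
\[
 \theta(u,v):=\frac{u\pl[t](\ol v)}{u\pl\ol v},\qquad
 d(u):=\bigl(u\pl[t](\ol u)\bigr)\,\PP(u),\qquad
 [u|\bb]^k_{\LL}:=\prod_{j=1}^k(u\pl b_j).
\]

\begin{defn}[{\cite[Definition 3.1]{NN}}]\label{def:HP}
Let $\lambda=(\lambda_1,\ldots,\lambda_r)$ be any sequence of positive
integers, where $r\le n$. The universal factorial Hall--Littlewood
$P$-function is
\[
 HP^{\LL}_\lambda(\xx_n;t|\bb):=
 \sum_{\ol w\in S_n/(S_1)^r\times S_{n-r}}
 w\cdot\Biggl[\,\prod_{i=1}^r\Bigl([x_i|\bb]_{\LL}^{\lambda_i}
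 \prod_{j=i+1}^n\theta(x_i,x_j)\Bigr)\Biggr].
\]
The $Q$-function $HQ^{\LL}_\lambda(\xx_n;t|\bb)$ is the same sum with
$(x_i\pl[t](\ol x_i))\,[x_i|\bb]_{\LL}^{\lambda_i-1}$ in place of
$[x_i|\bb]_{\LL}^{\lambda_i}$.
\end{defn}

The main theorem of \cite{NN} extends the second description to
$HP^{\LL}_\lambda$. Our purpose is to give a short proof of it, and to
correct one factor in its statement. For $1\le i\le r$, set
\begin{equation}\label{eqn:ThetaC}
 \Theta_i(u):=\frac{\prod_{j=1}^n\theta(u,x_j)}{\prod_{j=1}^{i-1}\theta(u,u_j)},
 \qquad
 C_i:=\prod_{j=1}^n\frac{[t](\ol x_j)}{\ol x_j}\,
      \prod_{j=1}^{i-1}\frac{\ol u_j}{[t](\ol u_j)} .
\end{equation}
Thus $C_i$ is the value of the fraction $\Theta_i(u)$ at $u=0$. We write
$[\uu^{-\lambda}]$ for the coefficient of
$u_1^{-\lambda_1}\cdots u_r^{-\lambda_r}$.

\begin{theorem}[Theorem \ref{thm:HP}]\label{thm:Main}
For every $\lambda$ as in Definition $\ref{def:HP}$,
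\begin{equation}\label{eqn:Main}
 HP^{\LL}_\lambda(\xx_n;t|\bb)=[\uu^{-\lambda}]\,
 \prod_{i=1}^r\frac{u_i}{d(u_i)}
 \Biggl(\Theta_i(u_i)\prod_{j=1}^{\lambda_i}\frac{u_i\pl b_j}{u_i}
 -C_i\prod_{j=1}^{\lambda_i}\frac{b_j}{u_i}\Biggr).
\end{equation}
\end{theorem}

In \cite[Theorems 1.2 and 4.3]{NN}, this formula is printed with
$t^{n-i+1}$ in place of $C_i$.\footnote{All statements and numbers quoted
from \cite{NN} refer to the arXiv text. We have not compared it with the
journal version.} \emph{That statement is false for the universal formal
group law}, already for $n=1$ and $\lambda=(1)$ (Proposition
\ref{prop:Error} and Example \ref{ex:Counter}). The slip occurs in the last
step of the proof in \cite{NN}, and \eqref{eqn:Main} is what that step gives
when the constant term is computed correctly. We also prove the unreduced
formula \cite[(4.4)]{NN} which precedes that step (Proposition
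\ref{prop:Unreduced}). The printed statement does hold for the additive
law, for $b_1=0$, and for $t=0$ (Corollary \ref{cor:Printed}).

Let us compare our argument with earlier ones. The proof in \cite{NN}
identifies $HP^{\LL}_\lambda$ with a Gysin image in complex cobordism. It
applies Quillen's formula \cite{Quillen} along a tower of projective
bundles, carries a closed expression for every partial push-forward through
an induction, and finally simplifies the result. The idea of subtracting a
correction term is due to that paper.

The closest elementary argument is that of Naruse
\cite[Lemma 4, Theorem 9, Remark 10]{Naruse}, who adapted Macdonald's proof
to formal group laws. He treats one variable by interpolation and division
of power series, and then expands the remaining factors in that variable
and sums them again. His theorem requires $\lambda_i$ to exceed the order
of the pole of an auxiliary series. This covers $HQ^{\LL}_\lambda$, but not
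$HP^{\LL}_\lambda$, for which that order is exactly $\lambda_i$. There are
also operator approaches, by Rozhkovskaya \cite{Rozhkovskaya} for the
additive law and by Brahma--Ikeda--Iwao--Yang \cite{BIIY} for $K$-theory at
$t=-1$. The symmetrization formulas there involve generalized powers that
vanish at the origin, so no correction term arises.

We take from Macdonald \cite[III, \S2]{Macdonald} the use of partial
fractions and, as Naruse does, the induction that removes the first
variable. Our simplification is to regard the origin as one more simple
pole, next to $x_1,\ldots,x_n$, and to allow arbitrary power series in the
numerator. The correction term is then just the term that cancels the
residue at the origin, and all the remaining factors can be put into the
numerator. The whole proof consists of Lemma \ref{lem:Residue} and one
substitution. It needs no geometry, no formula for the intermediate stages,
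no resummation, and no final simplification, and it uses no result of the
papers cited above.

\subsection{Organization of the paper}
Section \ref{sec:Notation} fixes the notation and proves a residue formula
in one variable. In Section \ref{sec:GF}, we deduce the generating
functions for the $P$- and $Q$-functions. Section \ref{sec:Comparison},
which is not needed for the proof, compares Theorem \ref{thm:Main} with the
formulas of \cite{NN}.

\section{Notation, conventions, and a residue formula}\label{sec:Notation}

\subsection{The universal formal group law}\label{subsec:FGL}
Let $u\pl v=u+v+\sum_{i,j\ge1}a_{i,j}u^iv^j$ be the universal formal group
law over the Lazard ring $\LL$. Let $\ol u$ be the formal inverse of $u$,
and let $\ell(u)=u+\cdots$ be the logarithm, so that
$\ell(u\pl v)=\ell(u)+\ell(v)$. We put
\[
 [t](u):=\ell^{-1}(t\,\ell(u)),\qquad \PP(u):=1+\sum_{i\ge1}a_{i,1}u^i ,
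\]
and take coefficients in the integral domain
$R:=(\LL\otimes\Q)[t,(1-t)^{-1}][[\bb]]$.

The series $u\pl\ol v$ vanishes at $u=v$, so it equals $(u-v)\,\eta(u,v)$
for a power series $\eta$ with constant term $1$. Differentiating
$\ell(u\pl\ol v)=\ell(u)-\ell(v)$ in $u$ at $u=v$ gives
$\eta(v,v)=\ell'(v)$. Differentiating $\ell(u\pl v)=\ell(u)+\ell(v)$ in $v$
at $v=0$ gives $\ell'(u)\PP(u)=1$ (cf.\ \cite[Lemma 1]{Naruse}). Hence the
power series $T(u,v):=(u\pl[t](\ol v))/\eta(u,v)$ satisfies
\begin{equation}\label{eqn:T}
 \theta(u,v)=\frac{T(u,v)}{u-v},\qquad T(u,u)=d(u)=u\,\delta(u),
\end{equation}
where $\delta(u)\in R[[u]]$ is a unit with $\delta(0)=1-t$.

Since $\ell^{-1}$ has no constant term, we can write
$[t](y)=t\,y\,\varepsilon(y)$ with $\varepsilon(y)\in R[[y]]$ and
$\varepsilon(0)=1$. Then $\theta(0,v)=t\,\varepsilon(\ol v)$, and
\begin{equation}\label{eqn:C}
 C_i=t^{n-i+1}\,
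 \frac{\prod_{j=1}^n\varepsilon(\ol x_j)}{\prod_{j=1}^{i-1}\varepsilon(\ol u_j)}
 \in R[[u_1,\ldots,u_{i-1},\xx_n]].
\end{equation}

\subsection{Expansions}\label{subsec:Expansions}
Both $u\pl[t](\ol v)$ and $u\pl\ol v$ reduce to $u$ at $v=0$. Therefore
$\theta(u,v)$ is a unit of $R((u))[[v]]$, and we always expand it in this
ring. This is also the convention of \cite[\S2.2 and the proof of Lemma
4.2]{NN}. In particular,
\begin{equation}\label{eqn:Ring}
 \Theta_i(u_i)\in R((u_i))[[u_1,\ldots,u_{i-1},\xx_n]].
\end{equation}
Products over $i$ are formed in $R((u_r))\cdots((u_2))((u_1))[[\xx_n]]$. We
write $\Res_u$ for the coefficient of $u^{-1}$, and $\Res$ for the
coefficient of $u_1^{-1}\cdots u_r^{-1}$. These maps are linear over power
series in $\xx_n$, so they extend by linearity when the elements $x_k$ and
$x_k-x_j$ $(k\ne j)$ are inverted.

\subsection{A residue formula in one variable}
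Let $B$ be an integral domain containing $R$. For $g\in B[[u,\xx_n]]$, we
denote by $g(y)$ the result of substituting $y$ for $u$. We take residues
in $B((u))[[\xx_n]]$.

\begin{lem}[Residue formula]\label{lem:Residue}
For $h,c\in B[[u,\xx_n]]$, we have
\[
 \Res_u\frac{h(u)\,\Theta_1(u)-c(u)}{d(u)}
 =\frac{h(0)\,C_1-c(0)}{1-t}
  +\sum_{k=1}^n h(x_k)\prod_{\substack{1\le j\le n\\ j\ne k}}\theta(x_k,x_j).
\]
\end{lem}

\begin{proof}
Put $x_0:=0$. By \eqref{eqn:T}, the fraction on the left equals
$g(u)/\prod_{j=0}^n(u-x_j)$, where
\[
 g(u):=\frac1{\delta(u)}\Biggl(h(u)\prod_{j=1}^nT(u,x_j)
        -c(u)\prod_{j=1}^n(u-x_j)\Biggr)\in B[[u,\xx_n]].
\]
Expand $1/\prod_{j=0}^n(u-x_j)$ into partial fractions. Since
$1/(u-x_k)=\sum_{m\ge0}x_k^mu^{-m-1}$, we have
$\Res_u\bigl(g(u)/(u-x_k)\bigr)=g(x_k)$. Hence
\[
 \Res_u\frac{g(u)}{\prod_{j=0}^n(u-x_j)}
 =\sum_{k=0}^n\frac{g(x_k)}{\prod_{0\le j\le n,\ j\ne k}(x_k-x_j)} .
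\]
The term $k=0$ is $(h(0)C_1-c(0))/(1-t)$, because
$T(0,x_j)/(-x_j)=\theta(0,x_j)$. For $k\ge1$, the part containing $c$
vanishes, and $T(x_k,x_k)$ cancels $\delta(x_k)(x_k-x_0)$ by \eqref{eqn:T}.
What remains is $h(x_k)\prod_{1\le j\le n,\ j\ne k}\theta(x_k,x_j)$.
\end{proof}

\section{Generating functions for the $P$- and $Q$-functions}\label{sec:GF}

\subsection{Generating function for $HP^{\LL}_\lambda(\xx_n;t|\bb)$}
The shape of the factorial powers plays no role, so we replace them by
arbitrary series $f_1,\ldots,f_r\in R[[u]]$, where $0\le r\le n$. Put
\[
 H_{f_1,\ldots,f_r}(\xx_n):=
 \sum_{(k_1,\ldots,k_r)}\ \prod_{i=1}^r\Bigl(f_i(x_{k_i})
 \prod_{j\notin\{k_1,\ldots,k_i\}}\theta(x_{k_i},x_j)\Bigr),
\]
where $(k_1,\ldots,k_r)$ runs over the sequences of distinct elements of
$\{1,\ldots,n\}$. These sequences correspond to the cosets in Definition
\ref{def:HP} by $k_i=w(i)$. Collecting the terms with $k_1=k$, we get
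\begin{equation}\label{eqn:Recursion}
 H_{f_1,\ldots,f_r}(\xx_n)=\sum_{k=1}^n f_1(x_k)
 \prod_{j\ne k}\theta(x_k,x_j)\cdot H_{f_2,\ldots,f_r}(\xx_n\setminus x_k).
\end{equation}

\begin{prop}\label{prop:General}
We have $H_{f_1,\ldots,f_r}(\xx_n)=\Res\,(G_1\cdots G_r)$, where
\[
 G_i:=\frac{f_i(u_i)\,\Theta_i(u_i)-f_i(0)\,C_i}{d(u_i)} .
\]
\end{prop}

\begin{proof}
We use induction on $r$, for all $n\ge r$ at once. Both sides are $1$ when
$r=0$. Let $r\ge1$ and $B:=R((u_r))\cdots((u_2))$. By \eqref{eqn:C} and
\eqref{eqn:Ring}, the product $G:=G_2\cdots G_r$ lies in $B[[u_1,\xx_n]]$.
Apply Lemma \ref{lem:Residue} with $u=u_1$, $h=f_1(u_1)\,G$ and
$c=f_1(0)\,C_1\,G$. Then $h(0)C_1=c(0)$, so the origin contributes nothing,
and
\[
 \Res_{u_1}(G_1\cdots G_r)=\sum_{k=1}^n f_1(x_k)
 \prod_{j\ne k}\theta(x_k,x_j)\cdot G|_{u_1=x_k}.
\]
For $i\ge2$, the substitution $u_1=x_k$ makes the factors containing $u_1$
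and $x_k$ in \eqref{eqn:ThetaC} cancel each other, both in $\Theta_i(u_i)$
and in $C_i$. Thus $G|_{u_1=x_k}$ is precisely the product of the
proposition for the series $f_2,\ldots,f_r$ and the variables
$\xx_n\setminus x_k$ and $u_2,\ldots,u_r$. By induction, its coefficient of
$u_2^{-1}\cdots u_r^{-1}$ is $H_{f_2,\ldots,f_r}(\xx_n\setminus x_k)$. Now
\eqref{eqn:Recursion} finishes the proof.
\end{proof}

Take $f_i(u)=[u|\bb]_{\LL}^{\lambda_i}$, so that
$f_i(0)=b_1\cdots b_{\lambda_i}$. Then
$H_{f_1,\ldots,f_r}(\xx_n)=HP^{\LL}_\lambda(\xx_n;t|\bb)$, and $G_i$ is
$u_i^{\lambda_i-1}$ times the $i$-th factor in \eqref{eqn:Main}. This
proves the main result.

\begin{theorem}[Generating function for $HP^{\LL}_\lambda$]\label{thm:HP}
The identity \eqref{eqn:Main} holds for every sequence
$\lambda=(\lambda_1,\ldots,\lambda_r)$ of positive integers with $r\le n$.
\end{theorem}

For the additive law we have $\varepsilon=1$, so $C_i=t^{n-i+1}$ by
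\eqref{eqn:C}. If $t=0$, then $C_i$ and $t^{n-i+1}$ are both zero. If
$b_1=0$, the term containing $C_i$ disappears. Hence we obtain the
following, whose first case is \cite[Corollary 4.4]{NN}.

\begin{cor}\label{cor:Printed}
The identity \eqref{eqn:Main} holds with $t^{n-i+1}$ in place of $C_i$
after any one of the following specializations: $u\pl v\mapsto u+v$, or
$t=0$, or $b_1=0$.
\end{cor}

\subsection{Generating function for $HQ^{\LL}_\lambda(\xx_n;t|\bb)$}
Next take $f_i(u)=(u\pl[t](\ol u))\,[u|\bb]_{\LL}^{\lambda_i-1}$. Now
$f_i(0)=0$, so $G_i=[u_i|\bb]_{\LL}^{\lambda_i-1}\Theta_i(u_i)/\PP(u_i)$.
Proposition \ref{prop:General} therefore gives the formula of
\cite[Theorem 4.5]{NN} and \cite[Remark 10]{Naruse}.

\begin{theorem}[Generating function for $HQ^{\LL}_\lambda$]\label{thm:HQ}
For $\lambda$ as above,
\[
 HQ^{\LL}_\lambda(\xx_n;t|\bb)=[\uu^{-\lambda}]\,
 \prod_{i=1}^r\Biggl(\frac{\Theta_i(u_i)}{\PP(u_i)}
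 \prod_{j=1}^{\lambda_i-1}\frac{u_i\pl b_j}{u_i}\Biggr).
\]
\end{theorem}

\section{Comparison with the formulas of Nakagawa--Naruse}
\label{sec:Comparison}

\subsection{The unreduced generating function}
The Gysin computation in \cite{NN} produces the correction term
\[
 D_i(u):=\prod_{j=1}^n\frac{[t](u\pl\ol x_j)}{u\pl\ol x_j}\,
 \prod_{j=1}^{i-1}\frac{u\pl\ol u_j}{[t](u\pl\ol u_j)}
 =t^{n-i+1}\,\frac{\prod_{j=1}^n\varepsilon(u\pl\ol x_j)}
                  {\prod_{j=1}^{i-1}\varepsilon(u\pl\ol u_j)} .
\]
This is a power series in all its variables, and $D_i(0)=C_i$.

\begin{prop}[{\cite[(4.4)]{NN}}]\label{prop:Unreduced}
For $\lambda$ as above,
\[
 HP^{\LL}_\lambda(\xx_n;t|\bb)=[\uu^{-\lambda}]\,
 \prod_{i=1}^r\Biggl(\frac{u_i}{d(u_i)}\bigl(\Theta_i(u_i)-D_i(u_i)\bigr)
 \prod_{j=1}^{\lambda_i}\frac{u_i\pl b_j}{u_i}\Biggr).
\]
\end{prop}

\begin{proof}
Let $f_i(u)=[u|\bb]_{\LL}^{\lambda_i}$. The right-hand side is
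$\Res\,(G_1'\cdots G_r')$, where
$G_i':=f_i(u_i)(\Theta_i(u_i)-D_i(u_i))/d(u_i)$. The difference
\[
 G_i-G_i'=\frac{f_i(u_i)D_i(u_i)-f_i(0)C_i}{d(u_i)}
\]
is a power series, since its numerator vanishes at $u_i=0$. For $j\ne i$,
neither $G_j$ nor $G_j'$ contains a negative power of $u_i$, by
\eqref{eqn:Ring}. So we may replace the $G_i$ by the $G_i'$, one at a time,
without changing the residue in Proposition \ref{prop:General}.
\end{proof}

\subsection{The constant $t^{n-i+1}$}
In passing from Proposition \ref{prop:Unreduced} to their main theorem,
Nakagawa--Naruse take the constant term of $D_i(u_i)$ with respect to $u_i$
to be $t^{n-i+1}$. That constant term is $C_i$; one gets $t^{n-i+1}$ after
setting the $x_j$ and the other $u_j$ to zero as well. The difference is
visible already for one row.

\begin{prop}\label{prop:Error}
Let $\lambda=(m)$ with $m\ge1$. If $C_1$ is replaced by $C\in R[[\xx_n]]$,
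then the right-hand side of \eqref{eqn:Main} becomes
\[
 HP^{\LL}_{(m)}(\xx_n;t|\bb)+\frac{b_1\cdots b_m}{1-t}\,(C_1-C).
\]
Thus only $C=C_1$ gives a true identity. For $C=t^n$, the error is
\[
 \tfrac12\,t^na_{1,1}\,b_1\cdots b_m\,(x_1+\cdots+x_n)
 +(\text{terms of higher degree in }\xx_n)\ne0 .
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:Residue} with $h=[u|\bb]^m_{\LL}$ and
$c=b_1\cdots b_m\,C$. For the last assertion,
$\ell(y)=y-\frac12a_{1,1}y^2+\cdots$ gives
$\varepsilon(\ol x)=1+\frac12(1-t)a_{1,1}x+\cdots$. Substitute this into
\eqref{eqn:C}.
\end{proof}

\begin{ex}\label{ex:Counter}
The failure can be checked by hand. Specialize to the law $u+v+\beta uv$
and to $t=-1$. Let $n=1$ and $\lambda=(1)$, and write $x,b,u$ for
$x_1,b_1,u_1$. The series of \cite[Theorem 4.3]{NN} is then
\[
 \frac1{(2+\beta u)(1+\beta u)}
 \left(\frac{(1+\beta x)(u+x+\beta ux)}{u-x}\cdot\frac{u+b+\beta ub}{u}
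 +\frac bu\right).
\]
Its coefficient of $x$ is $2(u+b+\beta ub)/\bigl((2+\beta u)u^2\bigr)$, so
its coefficient of $xu^{-1}$ is $1+\frac12\beta b$. However, the
$P$-function is $x+b+\beta xb$, whose coefficient of $x$ is $1+\beta b$.
\end{ex}

\begin{rem}
The correction does not affect the cancellation property
\cite[Proposition 5.1]{NN} or the Pfaffian formula \cite[Theorem 5.3]{NN}.
Their proofs use only the generating functions of Corollary
$\ref{cor:Printed}$ and Theorem $\ref{thm:HQ}$.
\end{rem}

\end{document}
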